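\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\C{\mathbb{C}}
\def\G{\mathbb{G}}\def\D{\mathbb{D}}\def\MM{\mathbb{M}}\def\XX{\mathbb{X}}
\def\M{\mathcal{M}}\def\N{\mathcal{N}}\def\X{\mathcal{X}}\def\Y{\mathcal{Y}}
\def\Ol{\mathcal{O}}\def\Sc{\mathcal{S}}\def\Ac{\mathcal{A}}\def\Bc{\mathcal{B}}
\def\Df{\mathfrak{D}}\def\Fl{\mathscr{F}\ell}
\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\Sht{\mathrm{Sht}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Fil{\mathrm{Fil}}
\def\Av{\mathrm{Av}}\def\spe{\mathrm{sp}}
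\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}
\def\ra{\rightarrow}\def\ov{\overline}\def\wh{\widehat}\def\wt{\widetilde}

\begin{document}

\title{A short construction of Rapoport-Zink spaces of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rapoport-Zink spaces, shtukas, affine Deligne-Lusztig varieties}

\begin{abstract}
We give a short proof of Shen's theorem on Rapoport-Zink spaces of abelian type. The proof starts from the Rapoport-Zink space for $\GL_n$, and does not assume the Hodge type case. In that case the local Shimura variety is locally the graph of a bounded analytic map, and such a graph has a formal model. The passage to abelian type consists of one quotient and one choice of connected components. The infinite level is treated by averaging.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
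\tableofcontents

\section{Introduction}

Drinfeld \cite{Dr} and Rapoport-Zink \cite{RZ} built towers of rigid analytic spaces out of formal moduli spaces of $p$-divisible groups. Rapoport and Viehmann \cite{RV} predicted such a tower for every local Shimura datum $(G,[b],\{\mu\})$, and Scholze obtained it from the moduli spaces $\Sht_K$ of local $G$-shtukas \cite{SW2}. This does not by itself produce a formal scheme. For unramified data of Hodge type, one was constructed by Kim \cite{Kim}; see \cite{HP,BP} for other constructions under extra hypotheses. Shen \cite{Sh} extended Kim's result to the abelian type case.

Let $p>2$, $k=\ov{\F}_p$, $W=W(k)$ and $L=W[1/p]$, with Frobenius $\sigma$. A local Shimura datum is of Hodge type if $G$ has a faithful representation in which $\mu$ has weights in $\{0,1\}$. It is unramified of abelian type if $G$ is unramified and its adjoint datum is that of an unramified datum of Hodge type. Fix a reductive model of $G$ over $\Z_p$, and let
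\[X^G_\mu(b)=\{g\in G(L)/G(W)\mid g^{-1}b\sigma(g)\in G(W)\mu(p)G(W)\},\]
regarded as a perfect scheme. Our purpose is to reprove the following result.

\begin{theorem}[\cite{Sh} Theorem 1.1]\label{T:main}
Let $(G,[b],\{\mu\})$ be unramified of abelian type, and let $b\in[b]$. There is a formal scheme $\breve\M$, formally smooth and formally locally of finite type over $W$, whose special fiber satisfies
\[\ov\M^{perf}\simeq X^G_\mu(b).\]
The action of the $\sigma$-centralizer $J_b(\Q_p)$ on $X^G_\mu(b)$ extends to $\breve\M$, and is transitive on the connected components. There are a tower of rigid analytic spaces $(\M_K)_K$ and a preperfectoid space $\M_\infty$ over $L$ with
\begin{enumerate}
\item $\breve\M_\eta=\M_{G(\Z_p)}$,
\item $\M_\infty\sim\varprojlim_K\M_K$,
\item $\M_K^\diamond\simeq\Sht_K$,
\item compatible \'etale morphisms $\pi_{dR}:\M_K\ra\Fl^{adm}_{G,\mu}$,
\item a Hodge-Tate period morphism $\pi_{HT}:\M_\infty\ra\Fl_{G,\mu^{-1}}$.
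\end{enumerate}
\end{theorem}

Transitivity on components is the meaning of ``transitive'' in \cite{Sh}. The terms ``preperfectoid'' and $\sim$ are those of \cite{SW1}, and are recalled in section 5.

The proof in \cite{Sh} rests on Kim's theorem, which patches deformation rings by means of Artin's criterion and descent of crystalline Tate tensors. Pappas and Rapoport \cite{PR1,PR2} later gave a proof which also covers parahoric levels; see also \cite{ShW}. It uses integral moduli of shtukas as $v$-sheaves, their formal completions, local models and displays. None of this is needed here. The integral deformation theory that we quote concerns only $p$-divisible groups \emph{without} additional structure. As in \cite{Sh}, we also quote Scholze's theory of the generic fiber, and \cite{CKV} for the transitivity.

The formal scheme comes from three observations.
\begin{itemize}
\item For $G\subset\GL_n$, an $\Ol_C$-point of a deformation space carries a $G$-structure exactly when certain coordinates vanish. Indeed, if they are divisible by $\varpi$, then Frobenius forces them to be divisible by $\varpi^p$ (Proposition \ref{P:key}).
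\item Consequently, $\M_{G(\Z_p)}$ projects isomorphically, in suitable charts, to the generic fiber of a formally smooth formal scheme. The inverse map is given by bounded functions, so it is a map of formal schemes (Theorem \ref{T:hodge}).
\item The auxiliary group of Hodge type can be chosen so that its center is an induced torus. The space for $G^{ad}$ is then a quotient by a lattice, and the space for $G$ is open and closed in that for $G^{ad}\times G^{ab}$. All group actions are inherited (Theorem \ref{T:ab}).
\end{itemize}
At infinite level, \cite{Sh} identifies open and closed pieces of the towers for groups with the same adjoint datum. We cannot use this: for $\GL_2\ra\PGL_2$ the natural map between these pieces is a $\Z_p^\times$-torsor. Section 5 supplies the descent along such torsors.

Several ingredients are borrowed. The explicit deformation in subsection 3.2 is that of Faltings (\cite{Fa} section 7), in the Breuil-Kisin form used by Ito \cite{Ito}. Proposition \ref{P:key} is a pointwise version of the local representability theorems of Bartling \cite{Ba} and Ito, which we prove directly. The plan of passing from completions to a closed formal subscheme through the generic fiber is that of \cite{PR1} section 3.7; compare \cite{dJ} section 7.5. Our graph argument replaces the descent used there. Enlarging the center is a familiar device for Shimura varieties \cite{De,Ki2}, and the quotient description appears in \cite{Sh} subsection 4.3 under an additional hypothesis. Averaging against an element of trace one goes back to Tate \cite{Ta}.

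Section 2 collects facts valid for all unramified data. Sections 3 and 4 construct $\breve\M$ in the Hodge and abelian type cases. Section 5 constructs $\M_\infty$ and completes the proof.

\section{Affine Deligne-Lusztig varieties and local $G$-shtukas}

We begin with the expected special and generic fibers, and the map which links them. A \emph{datum} is a triple $(G,b,\mu)$, with $G$ reductive over $\Z_p$, $\mu:\G_m\ra G_W$ minuscule, and $b\in G(L)$ such that $[b]\in B(G,\mu)$. We often drop $b$ and $\mu$ from the notation.

\subsection{Special and generic fibers}
We use the following standard facts.

\smallskip
\textbf{(A)} (\cite{Zhu,BS,HV}.) The perfect scheme $X^G=X^G_\mu(b)$ is locally perfectly of finite type. It is closed in the Witt vector affine Grassmannian $Gr_G$, whose Schubert varieties are perfections of projective varieties.

\smallskip
\textbf{(B)} (\cite{SW2} Lectures 23 and 24, with $\mu$ replaced by $\mu^{-1}$; \cite{CS} 3.4 and 3.5; \cite{F}.) A point of $\Fl_{G,\mu}$ defines a modification of the $G$-bundle $\mathcal E_b$ on the Fargues-Fontaine curve, which is trivial if and only if it is semistable. This condition defines the open subspace $\Fl^{adm}_{G,\mu}$, and the trivializations form a $G(\Q_p)$-torsor $\Sht_\infty$ over it. The quotient $\Sht_K=\Sht_\infty/K$ is the diamond of a rigid space $\M_K=\M^G_K$, \'etale over $\Fl^{adm}_{G,\mu}$. There is a Hodge-Tate map of diamonds $\Sht_\infty\ra\Fl_{G,\mu^{-1}}^\diamond$. All this is functorial in the datum and compatible with products. The group $J_b(\Q_p)$ acts on the tower, and the center of $G(\Q_p)$ acts in the same way through $J_b(\Q_p)$ as through $G(\Q_p)$, up to inversion.

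\smallskip
We write $\M^G=\M^G_{G(\Z_p)}$. If $f:G\ra G'$ is a morphism of data with central kernel, a $G$-bundle with trivial pushout has central Newton point. Hence $\Fl^{adm}_{G}$ is the preimage of $\Fl^{adm}_{G'}$ under the closed immersion $\Fl_G\ra\Fl_{G'}$.

\begin{lemma}\label{L:finite}
Let $f:G\ra G'$ be a morphism of data which is finite over $\Z_p$.
\begin{enumerate}
\item The map $X^G\ra X^{G'}$ is a closed immersion.
\item If $K=f^{-1}(K')$, then $\M^G_K\ra\M^{G'}_{K'}$ is a closed immersion, which is also open if $f$ is a central isogeny. This applies to $\M^G\ra\M^{G'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the valuative criterion, a point of $G$ over a discretely valued field is integral if its image in $G'$ is. So $G(\Z_p)=f^{-1}(G'(\Z_p))$, and $Gr_G\ra Gr_{G'}$ is injective on geometric points. The latter map is perfectly proper by (A), as $f$ is injective on cocharacters. Universal homeomorphisms of perfect schemes are isomorphisms (\cite{BS} Lemma 3.8), whence (1). For (2), $G(\Q_p)/K$ is a $G(\Q_p)$-orbit in the discrete set $G'(\Q_p)/K'$. So $\M_K^G$ is open and closed in the restriction of $\M^{G'}_{K'}$ to $\Fl^{adm}_G$.
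\end{proof}

\subsection{Framed modules and specialization}
Let $C$ be a complete algebraically closed non-archimedean field over $W$ with $|p|<1$; characteristic $p$ is allowed. Let $k_C$ be its residue field, and fix a $k$-algebra section $k_C\ra\Ol_{C^\flat}$. Put
\[A=W(\Ol_{C^\flat}),\qquad \xi=p-[p^\flat],\qquad A/\xi=\Ol_C,\]
with $p^\flat=0$ in characteristic $p$. The ring $A$ is strictly henselian, with Frobenius $\phi$. Let $B^+_{dR}$ be its completed local ring at $(\xi)$. We denote by $\varpi$ a variable pseudo-uniformizer of $C^\flat$. Since $\Ol_C$ and $\Ol_{C^\flat}$ are domains, neither $\xi$ nor $p$ is a zero divisor in $A/[\varpi]$. Following \cite{FF} chapter 11, we set
\[\ov B=\varinjlim_{|\varpi|\ra1}\,(A/[\varpi])[1/p].\]
In this ring $\xi=p$.

\begin{lemma}\label{L:cartan}
If $\Phi\in G(A[1/\xi])$ lies in $G(B^+_{dR})\mu(\xi)G(B^+_{dR})$, then it lies in $G(A)\mu(\xi)G(A)$.
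\end{lemma}
\begin{proof}
As $\mu$ is minuscule, the quotient of the first double coset by $G(B^+_{dR})$ is the set of $C$-points of a flag variety of $G$. By properness and smoothness, $G(A)$ acts transitively on it. So $\Phi=u\mu(\xi)v$, with $u\in G(A)$ and $v\in G(A[1/\xi])\cap G(B^+_{dR})=G(A)$.
\end{proof}

\begin{definition}
A \emph{framed $G$-module} is a pair $(\Phi,g)$ with
\[\Phi\in G(A)\mu(\xi)G(A),\qquad g\in G(\ov B),\qquad \Phi=g^{-1}b\phi(g)\ \text{ in }G(\ov B).\]
Let $\Sc^G(C)$ be the set of such pairs, modulo $(\Phi,g)\sim(h^{-1}\Phi\phi(h),gh)$ for $h\in G(A)$.
\end{definition}

Reducing $g$ along $\ov B\ra W(k_C)[1/p]$ defines $\spe:\Sc^G(C)\ra X^G(k_C)$. For any algebraically closed field $k'\supset k$, a point $x\in X^G(k')$ has a representative $g_x$ with
\begin{equation}\label{E:rep}
g_x^{-1}b\sigma(g_x)=u_x\mu(p),\qquad u_x\in G(W(k')).
\end{equation}
If $k'=k_C$, then $(u_x\mu(\xi),g_x)$ specializes to $x$. Thus \emph{$\spe$ is surjective}.

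\begin{proposition}\label{P:points}
If $C$ has characteristic $0$, there is a functorial and $J_b(\Q_p)$-equivariant bijection $\M^G(C,\Ol_C)\simeq\Sc^G(C)$.
\end{proposition}
\begin{proof}
Let $\Y$ be the analytic locus of $\Spa A$. The subsets $\{|[\varpi]|\le|p|\}$ are neighborhoods of its point $\infty$, where the $[\varpi]$ vanish. Their rings of functions are $B_\varpi=A_\varpi[1/p]$, where $A_\varpi$ is the $p$-adic completion of $A[\frac{[\varpi]}{p}]$. We have $B_\varpi/[\varpi]=(A/[\varpi])[1/p]$, and $\xi\in B_\varpi^\times$ if $|\varpi|>|p^\flat|$.

By definition, a point of $\M^G$ is a $G$-shtuka on $\Y\setminus\{\infty\}$, of type $\mu$ at $\xi$, identified with the constant one given by $b$ on a punctured neighborhood of $\infty$. Use this identification to extend the $G$-bundle to $\Y$. The extension is trivial. Indeed, choose $G\subset\GL_N$. Vector bundles on $\Y$ are free and $\Ol(\Y)=A$ (\cite{SW2} Theorem 14.2.1). As $\GL_N/G$ is affine (\cite{CTS} 6.12), the $G$-structure is an $A$-point of $\GL_N/G$, and this point lifts to $\GL_N(A)$ since $A$ is strictly henselian. By Lemma \ref{L:cartan}, $\M^G(C,\Ol_C)$ is therefore described as $\Sc^G(C)$ is, with $\varinjlim B_\varpi$ in place of $\ov B$.

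It remains to lift $g$ uniquely from $B_\varpi/[\varpi]$ to $B_\varpi$. This is Dwork's trick. For a representation $V$ of $G$, consider $\tau(g)=b\phi(g)\Phi^{-1}$ on $\End(V)\otimes B_\varpi$. It increases denominators by at most a fixed power of $p$, while $\phi^j([\varpi])\in p^{p^j}A_\varpi$. So $\sum_j\tau^j$ inverts $1-\tau$ on the multiples of $[\varpi]$, and fixed points of $\tau$ modulo $[\varpi]$ lift uniquely. By uniqueness the lifts are compatible with morphisms and tensor products of representations. They thus define an element of $G(B_\varpi)$.
\end{proof}

\subsection{Formal models}
Let $\C$ be the completed algebraic closure of $L$.

\begin{definition}
A \emph{model} for a datum is a formal scheme $\breve\M$, formally smooth and formally locally of finite type over $W$, with an action of $J_b(\Q_p)$ and equivariant isomorphisms
\[\breve\M_\eta\simeq\M^G,\qquad \ov\M^{perf}=(\breve\M_{red})^{perf}\simeq X^G,\]
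which identify the reduction map $\breve\M(\Ol_\C)\ra\breve\M(k)$ with $\spe$.
\end{definition}

\textbf{(C)} (\cite{dJ} Theorem 7.4.1.) If $R$ is formally smooth and formally of finite type over $W$, then $R$ is the ring of analytic functions bounded by $1$ on $(\Spf R)_\eta$.

\smallskip
In particular, a formal scheme of this kind and its generic fiber have the same open and closed subspaces. Also, the structure sheaf of a model is recovered from $\M^G$ and $\spe$, so that a model is unique if it exists.

\section{The Hodge type case}

In this section $G$ is a closed subgroup of $\GL_n$ over $\Z_p$, and $W^n=\Lambda^1\oplus\Lambda^0$, where $\mu$ acts on $\Lambda^i$ with weight $i$. We cut out a model for $G$ inside the Rapoport-Zink space for $\GL_n$.

\subsection{The Rapoport-Zink space for $\GL_n$}
Let $\MM$ be the contravariant Dieudonn\'e functor of \cite{ALB}. To a $p$-divisible group $\X$ over a quasi-syntomic ring $R$, and a bounded prism $(B,I)$ with a map $R\ra B/I$, it attaches a finite projective $B$-module $\MM(\X)(B)$ with a Frobenius, compatibly with base change. We need two properties (\cite{ALB} sections 5.2 and 4.3).

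\smallskip
\textbf{(D1)} Let $k'$ be a perfect field, and give $\mathfrak S=W(k')[[t_1,\dots,t_N,z]]$ the Frobenius which raises the variables to the $p$-th power. Then $\X\mapsto\MM(\X)(\mathfrak S)$ is an anti-equivalence from $p$-divisible groups over $\mathfrak S/(p-z)$ to finite free $\mathfrak S$-modules $M$ with a map $\phi^*M\ra M$ whose cokernel is killed by $p-z$.

\smallskip
\textbf{(D2)} If $I=(p)$ and $R=B/p$, then $\phi^*\MM(\X)(B)$ is the crystalline Dieudonn\'e module $\D(\X)(B)$.

\smallskip
Choose $\XX$ over $k$ with $\MM(\XX)(W)[1/p]=(L^n,b\sigma)$. Let $\N$ classify $p$-divisible groups $\X$ with a quasi-isogeny $\rho$ from $\XX$ modulo $p$. A point $(\X,\rho)\in\N(\Ol_C)$ has a framed module in $\Sc^{\GL_n}(C)$: here $\Phi$ is the matrix of Frobenius on $\MM(\X)(A)$, and $g$ is the matrix of $\MM(\rho)$ on the prisms $(A/[\varpi],(p))$, for $|\varpi|$ close to $1$.

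\smallskip
\textbf{(D3)} The functor $\N$ is a formal scheme, formally smooth and formally locally of finite type over $W$ (\cite{RZ} Theorem 2.16). Its tangent bundle is $\Hom(\Fil^1,\D/\Fil^1)$, by the Kodaira-Spencer map \cite{Me}. For $R$ perfect, $(\X,\rho)\mapsto\MM(\X)(W(R))\subset W(R)[1/p]^n$ identifies $\N(R)$ with $X^{\GL_n}(R)$ (\cite{Zhu} Proposition 3.11). There is an isomorphism $\N_\eta\simeq\M^{\GL_n}$, which sends an $\Ol_C$-point to its framed module. It matches level structures and Hodge-Tate filtrations with the usual ones on the dual of the Tate module (\cite{SW2} Theorems 24.2.5 and 25.1.2, dualized as in \cite{ALB} section 4.3).

\smallskip
So $\N$ is a model for $\GL_n$. By Lemma \ref{L:finite}, $\M^G$ is a smooth closed subspace of $\N_\eta$, and $X^G$ is the perfection of a reduced closed subscheme $Y\subset\N_{red}$.

\subsection{Deformation spaces}
Let $P'\subset\GL_{n,W}$ be the stabilizer of $\Lambda^1$, and let $U'=1+\Hom(\Lambda^1,\Lambda^0)$. Then $P=P'\cap G$ is the parabolic subgroup defined by $\mu$. The opposite unipotent group $U=U'\cap G$ is smooth, say of relative dimension $d$, and $PU$ is open in $G_W$. Choose formal coordinates $t_1,\dots,t_N$ on $U'$ along the identity section, such that $U$ is defined by $t_{d+1}=\dots=t_N=0$. Let $\gamma(t)\in U'(W[[t]])$ be the tautological point.

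Let $x\in Y(k')$, with $k'$ any algebraically closed extension of $k$, and choose $g_x,u_x$ as in \eqref{E:rep}. The completion $\wh\N_x$ of $\N\wh\otimes_W W(k')$ at $x$ is the deformation space of $\X_x$. By (D1), the matrix
\[\Phi_x=u_x\,\mu(p-z)\,\gamma(t)\]
defines a deformation of $\X_x$, hence a map $\Spf W(k')[[t]]\ra\wh\N_x$.

\begin{lemma}\label{L:tangent}
This map is an isomorphism. Let $\Df_x\subset\wh\N_x$ be defined by $t_{d+1}=\dots=t_N=0$. There is a map of vector bundles $\mathcal V\ra T_\N|_{X^G}$ on $X^G$ whose image at every geometric point $x$ is the tangent space of $\Df_x$.
\end{lemma}
\begin{proof}
Put $z=0$. By (D2), the Dieudonn\'e module of our group over $k'[[t]]$ has Frobenius matrix $F=\phi(\Phi_x)$. The Hodge filtration is characterized by $\phi^*\Fil^1=\ker(F\bmod p)$, so it is $\gamma(t)^{-1}\Lambda^1$. The connection matrix $\omega$ satisfies $dF+\omega F=F\phi^*\omega$. Both $dF$ and $\phi^*\omega$ vanish at $t=0$, hence so does $\omega$. The Kodaira-Spencer map at $t=0$ is thus the derivative of $t\mapsto\gamma(t)^{-1}\Lambda^1$, which is minus the identity of $\Lie U'=\Hom(\Lambda^1,\Lambda^0)$. This proves the first claim.

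It also shows that the tangent space of $\Df_x$ is $\Lie U\otimes k'$, the image of $\Lie G\otimes k'$ in $\Hom(\Fil^1,\D/\Fil^1)$. So we take for $\mathcal V\subset\End(\D)$ the Frobenius pullback of the adjoint bundle of the universal $G$-torsor modulo $p$ on $X^G$.
\end{proof}

The points of $\N(\Ol_C)$ which reduce to $x\in Y(k_C)$ are the $\Ol_C$-points of $\wh\N_x$ over $W(k_C)$. The next statement holds for $C$ of either characteristic.

\begin{proposition}\label{P:key}
The framed module of $y\in\wh\N_x(\Ol_C)$ comes from $\Sc^G(C)$ if and only if $y\in\Df_x(\Ol_C)$.
\end{proposition}
\begin{proof}
Write $t_i(y)=a_i^\sharp$ with $a_i\in\Ol_{C^\flat}$, $|a_i|<1$. The substitution $t_i\mapsto[a_i]$, $z\mapsto[p^\flat]$ is a map of prisms $\mathfrak S\ra A$ lifting $y$. Modulo a suitable $[\varpi]$ it factors through $W(k_C)$. So the framed module of $y$ is $(\Phi,g_x)$, where
\[\Phi=u_x\mu(\xi)\gamma([a]).\]
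If $a_i=0$ for all $i>d$, this is a framed $G$-module.

Conversely, suppose that there are $h\in\GL_n(A)$ and $v_1,v_2\in G(A)$ with $g_xh\in G(\ov B)$ and
\begin{equation}\label{E:key}
u_x\,\mu(\xi)\,\gamma([a])\,\phi(h)=h\,v_1\,\mu(\xi)\,v_2.
\end{equation}
Then $h\in G(\ov B)$. As the rings $A/[\varpi]$ have no $p$-torsion, $h\in G$ modulo $[\varpi]$ for some $\varpi$. We claim that for any such $\varpi$,
\[|a_i|\le|\varpi|^p\quad(i>d),\qquad\text{and}\qquad h\in G\ \text{ modulo }[\varpi^p].\]
Iterating the claim gives $a_i=0$ for $i>d$, as required.

Compare the kernels of the two sides of \eqref{E:key} modulo $\xi$. We find that $\gamma([a])\phi(h)v_2^{-1}$ lies in $P'$ over $\Ol_C$. Now $\phi(h)\in G$ modulo $[\varpi^p]$. So over the local ring $\Ol_C/(\varpi^\sharp)^p$ we can write $\gamma(a^\sharp)=qv$, with $q\in P'$ and $v\in G$. Since $\gamma(a^\sharp)$ reduces to $1$ in the residue field, $v$ reduces into $P$, and hence $v\in PU$. As $P'\cap U'=1$, we get $\gamma(a^\sharp)\in U$ over this ring. This is the first half of the claim.

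It follows that $\gamma([a])\in G$ modulo $[\varpi^p]$. Solving \eqref{E:key} for $h$ shows that $h\in G\big((A/[\varpi^p])[1/\xi]\big)$. The second half follows, because $\xi$ is not a zero divisor in $A/[\varpi^p]$.
\end{proof}

\subsection{The formal scheme as a graph}

\begin{theorem}\label{T:hodge}
The datum $(G,b,\mu)$ has a model.
\end{theorem}
\begin{proof}
Let $\N'$ be the formal completion of $\N$ along $Y$. By Proposition \ref{P:points}, all rank one points of $\M^G$ reduce into $Y$, so $\M^G\subset\N'_\eta$. We show that each $x_0\in Y(k)$ has an affine neighborhood $\Spf S\subset\N'$ with a formally smooth closed formal subscheme, whose generic fiber is $\M_S=\M^G\cap(\Spf S)_\eta$ and whose reduced subscheme is $Y_S=Y\cap\Spf S$. This suffices. Indeed, by (C) the ideal of such a subscheme consists of the functions vanishing on $\M^G$. So these subschemes glue, and the result is stable under $J_b(\Q_p)$. The compatibility with $\spe$ is inherited from $\N$.

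\emph{Step 1: the completion of $Y$ at $x_0$ lies in $\Df_{x_0}$.} The complete local ring $\wh\Ol_{Y,x_0}$ is reduced, so it is enough to test this on local $k$-homomorphisms to $k[[s]]$. Embed $k[[s]]$ in $\Ol_C$, where $C$ is the completed algebraic closure of $k((s))$. Since $\Ol_C$ is perfect, we obtain a point of $X^G(\Ol_C)$. As $G$-torsors over $A$ are trivial, it is represented by some $g\in G(A[1/p])$. Its framed module is $(g^{-1}b\phi(g),g)$, which is a framed $G$-module by Lemma \ref{L:cartan}. Proposition \ref{P:key} applies.

\emph{Step 2: a projection.} Choose $f_1,\dots,f_d\in S$ whose differentials form a basis of the cotangent space of $\Df_{x_0}$ over $W$. By Lemma \ref{L:tangent}, after shrinking $\Spf S$ the same holds for $\Df_x$ at every geometric point $x$ of $Y_S$. By Step 1, $f:Y_S\ra\mathbb A^d_W$ is unramified at $x_0$. After shrinking again, it factors as a closed immersion into an affine scheme \'etale over $\mathbb A^d_W$ (\cite{EGA} 18.4.7). Let $\Spf R$ be the completion of this scheme along $Y_S$; it is formally smooth over $W$. By \'etaleness, $f$ lifts to a map
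\[\pi:\Spf S\longrightarrow\Spf R\]
which is the identity on $Y_S$. For every geometric point $x\in Y_S(k')$, the choice of $f$ ensures that $\pi$ maps $\Df_x$ isomorphically onto the completion of $\Spf R\wh\otimes_W W(k')$ at $x$.

\emph{Step 3: $\pi:\M_S\ra(\Spf R)_\eta$ is an isomorphism.} By Propositions \ref{P:points} and \ref{P:key},
\[\M_S(C,\Ol_C)=\coprod_{x\in Y_S(k_C)}\Df_x(\Ol_C)\]
for every $C$ over $L$. So $\pi$ is bijective on $(C,\Ol_C)$-points. Each element of $S$ is the sum of an element of $\pi^*R$ and a topologically nilpotent element. A point $S\ra\Ol_C$ thus takes values in an open valuation subring $C^+$ if its restriction to $R$ does. As $\M_S$ is Zariski closed in $(\Spf S)_\eta$, $\pi$ is also bijective on $(C,C^+)$-points.

For $x\in Y_S(k)$, the subspaces $\M_S\cap(\wh\N_x)_\eta$ and $(\Df_x)_\eta$ of the open polydisc $(\wh\N_x)_\eta$ are closed and reduced, with the same points. They are therefore equal. So $\pi$ is \'etale at all classical points, hence \'etale. An \'etale map which is bijective on all $(C,C^+)$-points is an isomorphism.

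\emph{Step 4: the graph is formal.} Elements of $S$ restrict to functions bounded by $1$ on $\M_S\simeq(\Spf R)_\eta$. By (C), this defines a homomorphism $S\ra R$, left inverse to $\pi^*$. Let $I$ be its kernel. Then $S/I\simeq R$, and the topologies agree, both being defined by the Jacobson radical. The generic fiber of $\Spf S/I$ contains $\M_S$ and maps isomorphically to $(\Spf R)_\eta$, so it equals $\M_S$. Thus $\Spf S/I$ is the required subscheme.
\end{proof}

\section{The abelian type case}

From now on $(G,b,\mu)$ is unramified of abelian type. We transport the model of the last section first to $G^{ad}$, and then to $G$.

\subsection{A convenient datum of Hodge type}

\begin{lemma}\label{L:lift}
There is a datum $(H,b_H,\mu_H)$, with $H\subset\GL_n$ as in section 3, whose adjoint datum is $(G^{ad},b^{ad},\mu^{ad})$ and whose center $T$ is an induced torus.
\end{lemma}
\begin{proof}
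Start with an unramified datum of Hodge type $G_1\subset\GL(V)$ over $\Q_p$ having the right adjoint datum. Let $T\subset\GL(V)$ be the torus of elements acting by a scalar on each weight space of the center $Z(G_1)$. Its character group has the set of these weights as a basis, permuted by Galois. So $T$ is induced and unramified. It commutes with $G_1$ and contains $Z(G_1)$. Hence $H=TG_1$ has center $T$ and adjoint group $G^{ad}$.

Give $H$ the reductive model attached to the hyperspecial point which defines the model of $G^{ad}$. Since $p>2$, the embedding $H\subset\GL(V)$ extends to a closed immersion over $\Z_p$ for a suitable lattice (\cite{Ki1} Lemma 2.3.1). Finally, $H(L)\ra G^{ad}(L)$ and $H(W)\ra G^{ad}(W)$ are surjective. So we can choose $b_H$ and $\mu_H$, in the classes coming from $G_1$, which lift $b^{ad}$ and $\mu^{ad}$.
\end{proof}

By Hilbert's Theorem 90 and Lang's theorem,
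\begin{equation}\label{E:90}
\begin{gathered}
G^{ad}(\Q_p)=H(\Q_p)/T(\Q_p),\qquad G^{ad}(\Z_p)=H(\Z_p)/T(\Z_p),\\
J_{b^{ad}}(\Q_p)=J_{b_H}(\Q_p)/T(\Q_p).
\end{gathered}
\end{equation}
Put $\Xi=\{\lambda(p)\mid\lambda\in X_*(T)^\sigma\}$, so that $T(\Q_p)=\Xi\times T(\Z_p)$.

\subsection{Construction of the model}

\begin{theorem}\label{T:ab}
The datum $(G,b,\mu)$ has a model. It is an open and closed formal subscheme of a disjoint union of copies of $\breve\M^H/\Xi$, where $\breve\M^H$ is the model for $H$.
\end{theorem}
\begin{proof}
\emph{Tori.} For a torus $D$, the sets $\M^D(\C,\Ol_\C)$ and $X^D(k)$ are torsors under the lattice $D(\Q_p)/D(\Z_p)=X_*(D)^\sigma$, and $\spe$ is equivariant. The Galois group of $L$ acts on the first through a continuous homomorphism to this lattice, hence trivially. So $\coprod_{X^D(k)}\Spf W$ is a model.

\emph{The adjoint group.} The formal scheme $\breve\M^H$ is the disjoint union of its fibers over the discrete set $X^{H^{ab}}$. As $T\ra H^{ab}$ is an isogeny, $\Xi$ acts freely on this set, with finitely many orbits. So $\breve\M^H/\Xi$ exists, and is isomorphic to a finite union of fibers. The group $T(\Z_p)$ acts trivially on $X^H$ and $\M^H$, hence on $\breve\M^H$. By \eqref{E:90}, $J_{b^{ad}}(\Q_p)$ acts on $\breve\M^H/\Xi$, and
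\[H(\Q_p)/\Xi H(\Z_p)=G^{ad}(\Q_p)/G^{ad}(\Z_p).\]
Since the admissible loci agree, (B) gives $\M^H/\Xi=\M^{G^{ad}}$.

By Lemma \ref{L:finite} for $H\ra G^{ad}\times H^{ab}$, each fiber of $X^H\ra X^{H^{ab}}$ embeds as a closed subscheme of $X^{G^{ad}}$. These subschemes cover, because $\M^H\ra\M^{G^{ad}}$ and $\spe$ are surjective. Two points of $X^H(k)$ with the same image differ by $\lambda(p)$ for some $\lambda\in X_*(T)$. Projecting to $X^{H^{ab}}$ shows that $\lambda$ is fixed by $\sigma$. So fibers in different $\Xi$-orbits have disjoint images. Therefore $X^H/\Xi=X^{G^{ad}}$, and $\breve\M^H/\Xi$ is a model for $G^{ad}$.

\emph{The group $G$.} Taking a product, we get a model $\breve\M'$ for $G'=G^{ad}\times G^{ab}$. Apply Lemma \ref{L:finite} to the central isogeny $G\ra G'$. Then $\M^G$ is open and closed in $\breve\M'_\eta$. By (C) it is the generic fiber of an open and closed $\breve\M\subset\breve\M'$, necessarily stable under $J_b(\Q_p)$. By formal smoothness and the surjectivity of $\spe$,
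\[\breve\M(k)=\spe\big(\M^G(\C,\Ol_\C)\big)=X^G(k).\]
Thus $(\breve\M_{red})^{perf}$ and $X^G$ are perfect closed subschemes of $X^{G'}$ with the same $k$-points. They coincide by (A).
\end{proof}

\section{The infinite level and the Hodge-Tate morphism}

We now descend from the tower for $H$ to the tower for $G$. In this section all algebras carry their spectral norm, a hat denotes completion for that norm, and $\circ$ denotes the unit ball. The letter $F$ stands for a perfectoid field over $L$.

An affinoid $\Spa(E,E^+)$ over $L$ is \emph{preperfectoid} if $\wh{E\otimes_LF}$ is perfectoid for all $F$. An adic space is preperfectoid if it is covered by such affinoids. The relation $\M_\infty\sim\varprojlim\M_K$ means that $|\M_\infty|=\varprojlim|\M_K|$, and that functions from finite level are dense on the members of an affinoid cover. We use freely that affinoid perfectoid spaces are stable under passage to rational subsets, pro-finite \'etale covers and Zariski closed subsets (\cite{Sch1} Theorems 6.3 and 7.9, \cite{Sch2} Lemma II.2.2).

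An index $m$ denotes the principal congruence level $p^m$. For an affinoid $V$ at some finite level, $V_m$ and $V_\infty$ denote its preimages in the tower.

\subsection{Perfectoid neighborhoods}
Our starting point is the following theorem of Scholze and Weinstein. Let $\N_m$ be the tower over $\N_\eta$, and put $K=\GL_n(\Z_p)$.

\smallskip
\textbf{(E)} (\cite{SW1} Theorem D and its proof in section 6.3.) There is a space $\N_\infty\sim\varprojlim\N_m$. It is open and closed in $(T_p\X)_\eta^n$. So for an affinoid $U\subset\N_\eta$ inside an affine chart of $\N$, the preimage $U_\infty$ is an affinoid in whose ring $\varinjlim\Ol(U_m)$ is dense. Moreover, $\N_\infty$ is open in a Zariski closed subspace of $\wt\XX_\eta^n$, where $\wt\XX$ is the universal cover of $\XX$. This subspace is an increasing union of $K$-stable preperfectoid affinoids.

\begin{lemma}\label{L:nbhd}
Every $y\in\N_\eta$ has arbitrarily small affinoid neighborhoods $U$ such that the completion of $\varinjlim\Ol(U_m)\otimes_LF$ is perfectoid for all $F$.
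\end{lemma}
\begin{proof}
Take $U\ni y$ as in (E), a point $\wt y$ above $y$, and a $K$-stable preperfectoid affinoid $Z\ni\wt y$ as in (E). It suffices to find a rational subset $Z'\subset Z$ with $K\wt y\subset Z'\subset U_\infty$. Then the preimage of any small rational neighborhood of $y$ in $U$ is rational both in $Z'$ and in $U_\infty$.

Choose a rational neighborhood $\{|f_i|\le|f_0|\}$ of $\wt y$ in $Z$, contained in $U_\infty$, with the $f_i$ generating the unit ideal. Choose an open normal subgroup $K'\subset K$ such that $|gf_i-f_i|\le|p|\max_j|f_j|$ at all points, for $g\in K'$. Let $h_a$ run through the products $\prod_gg(f_{i(g)})$, where $g$ runs through representatives of $K/K'$. Call $h_a$ special if some $i(g)$ is $0$. At each of the finitely many points $g\wt y$, the maximum of the $|h_a|$ is attained by a special product. As $k$ is infinite, some $W$-linear combination $h$ of special products attains it at all these points. The rational subset $Z'=\{|h_a|\le|h|\text{ for all }a\}$ is $K'$-stable, so it contains $K\wt y$. At any point of $Z'$ some special product is maximal. That point thus lies in a translate of $\{|f_i|\le|f_0|\}$, hence in $U_\infty$.
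\end{proof}

Put
\[\wt\M_m=\M_m\times_{\M^{G^{ad}}_m}(\M^H_m/\Xi).\]
By \eqref{E:90}, this is a $T(\Z/p^m)$-torsor over $\M_m$. By Theorem \ref{T:ab}, $\M^G$ is covered by affinoids $V^0$ which we may identify with rational subsets of $U\cap\M^H$, for $U$ as in Lemma \ref{L:nbhd}. We take $U$ inside an affine chart of $\N$ on which $\omega_\X$ and $\omega_{\X^\vee}$ are free. We call $V$ \emph{small} if it is a rational subset of some $V^0_j$. The corresponding $V_\infty$ form a basis of $|\Sht_\infty|=\varprojlim|\M_m|$. For $V$ small, with preimages $\wt V_m\subset\wt\M_m$, set
\[\Ac=\Ac(V)=\varinjlim\Ol(V_m),\qquad \Bc_F=\varinjlim\Ol(\wt V_m)\otimes_LF.\]
Then \emph{$\wh\Bc_F$ is perfectoid}. Indeed, $\M_m^H$ is Zariski closed in $\N_m$ by Lemma \ref{L:finite}, the map $\wt\M_m\ra\M^H_m$ is finite \'etale over $V^0$, and the remaining steps are rational localizations.

\subsection{Averaging}
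Let a profinite abelian group $\Delta$ act isometrically, with open stabilizers, on a normed algebra $\Bc$. We say that \emph{traces are bounded by $c$} if, for arbitrarily small open subgroups $\Delta'$, there is $w\in\Bc^{\Delta'}$ with $|w|\le c$ and $\sum_{\delta\in\Delta/\Delta'}\delta w=1$. In that case $\Av(f)=\sum_\delta\delta(wf)$ is a $\Bc^\Delta$-linear retraction $\Bc^{\Delta'}\ra\Bc^\Delta$, and
\begin{equation}\label{E:av}
|\Av(f)|\le c|f|,\qquad|\Av(f)-f|\le c\max_\delta|\delta f-f|.
\end{equation}
In particular, $\Bc^\Delta$ is dense in $\wh\Bc^\Delta$.

\begin{proposition}\label{P:perf}
For $V$ small, $\wh{\Ac\otimes_LF}$ is perfectoid.
\end{proposition}
\begin{proof}
We have $\Ac\otimes_LF=\Bc_F^{T(\Z_p)}$. Let $T_m\subset T(\Z_p)$ be the congruence subgroups. As $p>2$, $T_1$ is torsion free, so it embeds as an open subgroup of $H^{ab}(\Z_p)$. Then $\M^{H^{ab}}_{T_m}\ra\M^{H^{ab}}_{T_1}$ is a $T_1/T_m$-torsor of zero-dimensional spaces. Finite extensions of perfectoid fields are almost \'etale. So over $F$, and for any $c>1$, this torsor carries a function of trace $1$ and norm at most $c$. Pull it back to $\Bc_F$ and divide by the unit $\#T(\F_p)$. We see that traces on $\Bc_F$ are bounded by every $c>1$.

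Fix $\varpi\in F$ with $|p|^{1/p}<|\varpi|<1$, and let $a\in(\Ac\otimes_LF)^\circ$. As $\wh\Bc_F$ is perfectoid, there is $f\in\Bc_F^\circ$ with $|f^p-a|\le|p|$. Then $|\delta f-f|\le|p|^{1/p}$ for all $\delta$. For $c$ close to $1$, \eqref{E:av} gives $|\Av(f)-f|\le|\varpi|$, and so $|\Av(f)^p-a|\le|\varpi|^p$. Thus Frobenius is surjective on $(\Ac\otimes_LF)^\circ/\varpi^p$. For a complete uniform algebra this is the perfectoid condition.
\end{proof}

To obtain $\pi_{HT}$ over $L$ itself, we must also descend along the cyclotomic extension. Put
\[\Bc_m=\Ol(\wt V_m)\otimes_LL(\mu_{p^m}),\qquad\Bc=\varinjlim\Bc_m,\qquad\Delta=(T\times\G_m)(\Z_p).\]
Then $\wh\Bc$ is perfectoid, $\Bc^\Delta=\Ac$, and the congruence subgroup $\Delta_m$ fixes $\Bc_m$.

\begin{proposition}\label{P:trace}
Suppose that $\mu$ is not central. Every $y\in|\Sht_\infty|$ lies over a small $V$ for which traces on $\Bc$ are bounded by some constant.
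\end{proposition}
\begin{proof}
\emph{Eigenfunctions.} Over $\Bc_m$ the groups $\X[p^m]$ and $\X^\vee[p^m]$ are trivialized, and their points extend to $\Bc_m^\circ$. Their Hodge-Tate maps take values in $\omega_{\X^\vee}\otimes\Bc_m^\circ/p^m$ and $\omega_{\X}\otimes\Bc_m^\circ/p^m$. In the limit we get $\Delta$-equivariant maps on the trivialized Tate modules,
\[\alpha:T_p\X\otimes W\ra\omega_{\X^\vee}\otimes\wh\Bc^\circ,\qquad\alpha^\vee:T_p\X^\vee\otimes W\ra\omega_\X\otimes\wh\Bc^\circ.\]
The weights $\chi$ of $T\times\G_m$ on the first module generate $X^*(T)$. The weights on the second are the $\chi^{-1}\varepsilon$, where $\varepsilon$ is the projection to $\G_m$. Any coordinate $s$ of the image of a vector of weight $\psi$ satisfies
\begin{equation}\label{E:eigen}
\delta s=\psi(\delta)s\quad(\delta\in\Delta),\qquad s\in\Bc^\circ_m+p^m\wh\Bc^\circ\quad\text{for all large }m.
\end{equation}

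At a geometric point above $y$, extend $\alpha$ and $\alpha^\vee$ linearly. The kernel of $\alpha$ is then the Hodge-Tate filtration, and the kernel of $\alpha^\vee$ is its annihilator. The stabilizer of this filtration in $H$ is a proper parabolic subgroup. So the filtration is $T$-stable, but is not a sum of full weight spaces of $T$. It follows that for every $\chi$, either $\alpha$ is nonzero in weight $\chi$ or $\alpha^\vee$ is nonzero in weight $\chi^{-1}\varepsilon$; and for some $\chi$ both are. We can thus find $s_1,\dots,s_e$ as in \eqref{E:eigen}, nonzero above $y$, whose weights $\psi_i$ form a basis of $X^*(T\times\G_m)_\Q$.

\emph{Logarithms.} The $|s_i|$ are $\Delta$-invariant. After shrinking $V$, we may assume that $|s_i|\ge|p|^{l-1}$ at all points, for some large $l$. For $m\ge l$ choose $s_{i,m}\in\Bc_m^\circ$ congruent to $s_i$ modulo $p^m$, and put $q=p^{m-l}$. Then $x_i=\log(s_{i,m}/s_{i,l})$ converges in $\Bc_m$, and
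\[|\delta x_i-x_i-\log\psi_i(\delta)|\le|q|\qquad(\delta\in\Delta_l).\]
Let $\delta_1,\dots,\delta_e$ be a basis of $\Delta_l\simeq\Z_p^e$. It gives a basis of $\Delta_l/\Delta_m\simeq(\Z/q)^e$. The matrix $(\log\psi_i(\delta_j))$ is invertible over $L$, and independent of $m$. Taking linear combinations of the $x_i/q$, we obtain $z_1,\dots,z_e\in\Bc_m$ with
\begin{equation}\label{E:z}
|\delta_iz_i-z_i-1/q|\le c,\qquad|\delta_iz_j-z_j|\le c\quad(i\ne j),
\end{equation}
where $c\geq 1$ does not depend on $m$.

\emph{Elements of trace one.} The element $w_1=1/q-(\delta_1z_1-z_1)$ has norm at most $c$, and trace $1$ under $\langle\delta_1\rangle\simeq\Z/q$. Average $z_2,\dots,z_e$ with respect to $w_1$. By \eqref{E:av}, we get $\delta_1$-invariant elements which satisfy \eqref{E:z} for $i,j\ge2$, with $c^2$ in place of $c$. Continuing, we find $w_i$ fixed by $\delta_1,\dots,\delta_{i-1}$, of trace $1$ under $\langle\delta_i\rangle$ and of norm at most $c^{2^{i-1}}$. Then $w_1\cdots w_e/[\Delta:\Delta_l]$ has trace $1$ under $\Delta/\Delta_m$, and its norm is bounded independently of $m$.
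\end{proof}

\subsection{The space $\M_\infty$}

\begin{theorem}\label{T:infinite}
There is a preperfectoid adic space $\M_\infty\sim\varprojlim_K\M_K$ over $L$ with $\M_\infty^\diamond=\Sht_\infty$. The Hodge-Tate map comes from a morphism of adic spaces $\M_\infty\ra\Fl_{G,\mu^{-1}}$.
\end{theorem}
\begin{proof}
For $V$ small, $\Spa(\wh\Ac,\wh\Ac^\circ)$ has underlying space $\varprojlim|V_m|$, and its rational subsets come from finite level (\cite{SW1} Proposition 2.4.2). Its diamond is $V_\infty$, since perfectoid algebras are uniform. It is preperfectoid by Proposition \ref{P:perf}.

If $\mu$ is central, both flag varieties are points and the $\M_m$ have dimension zero. We let $V$ run through the points of $\M^G$ and take the disjoint union of these affinoids.

Suppose that $\mu$ is not central. Let $\M_\infty$ be $|\Sht_\infty|$, equipped with the restrictions of the $v$-sheaves $\Ol$ and $\Ol^+$ given by the untilts over $L$. Take $V$ as in Proposition \ref{P:trace}. The bound on traces passes to every rational subset $V'=V_j(f_1/g,\dots,f_r/g)$. Since $\Spa(\wh\Bc,\wh\Bc^\circ)\ra V_\infty$ is a perfectoid $\Delta$-torsor, \eqref{E:av} gives
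\[\Ol(V_\infty)=\wh\Bc^\Delta=\wh\Ac,\qquad\text{and likewise}\qquad\Ol(V'_\infty)=\wh{\Ac(V')}.\]
We check that $\wh{\Ac(V')}=\wh\Ac\langle f_i/g\rangle$. Both are completions of $\Ac[1/g]$. Let $a\in\Ac[1/g]$ be bounded by $1$ on $V'_\infty$. As $\wh\Bc\langle f_i/g\rangle$ is perfectoid, hence uniform, $a$ lies in $p^{-N}\Bc^\circ[f_i/g]$, with $N$ independent of $a$. Applying $\Av$, which fixes $a$, we get $a\in p^{-N'}\Ac^\circ[f_i/g]$, with $N'$ independent of $a$. So the two topologies agree.

Therefore the open subspace $V_\infty$ of $\M_\infty$ is $\Spa(\wh\Ac,\wh\Ac^\circ)$, which proves the first assertion. If $V'_\infty$ maps into an affinoid $\Spa(E,E^\circ)\subset\Fl_{G,\mu^{-1}}$, then the Hodge-Tate map of diamonds gives a continuous homomorphism $E\ra\Ol(V'_\infty)$. These homomorphisms glue to the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
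Take the tower $(\M_K)_K$ of (B), for which (3) and (4) hold. Theorem \ref{T:ab} gives $\breve\M$ with its $J_b(\Q_p)$-action, the description of its special fiber, and (1). The connected components of $\breve\M$ are those of $X^G_\mu(b)$. For minuscule $\mu$ these are permuted transitively by $J_b(\Q_p)$ (\cite{CKV} Theorem 1.2, with \cite{HZ} Theorem A.4). Finally, (2) and (5) are Theorem \ref{T:infinite}.
\end{proof}

\end{document}
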